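\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumflat}{\sideset{}{^\flat}\sum}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The first moment without recursion]{The first moment of quadratic twists of modular $L$-functions without recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Shen's asymptotic formulas, with error $O(X^{1/2+\varepsilon})$, for the smoothed averages of the central values and central derivatives of quadratic twists of a modular $L$-function. An explicit Euler product, used as the test function in the approximate functional equation, removes the square-free condition exactly. This replaces the sieve and the recursive argument.
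\end{abstract}

\maketitle

\section{Introduction}

Averages over quadratic twists are a basic source of non-vanishing results for modular $L$-functions. Through such averages, Bump--Friedberg--Hoffstein \cite{BFH} and Murty--Murty \cite{MM} supplied the twists needed in Kolyvagin's work on the Birch--Swinnerton-Dyer conjecture. With a smooth weight, Iwaniec \cite{Iw} reached the error term $O(X^{13/14+\varepsilon})$ for central derivatives, and Radziwi\l\l--Soundararajan \cite{RS} reached $O(X^{7/8+\varepsilon})$ for central values. Shen \cite{Shen} obtained $O(X^{1/2+\varepsilon})$ in both problems for forms of level one, using the recursive method of Heath-Brown \cite{HB} and Young \cite{Y1,Y3}. Here we prove Shen's two theorems directly.

Fix a cuspidal Hecke eigenform $f$ of weight $\kappa$ for $SL_2(\mathbb Z)$, with Fourier coefficients $\lambda_f(n)n^{(\kappa-1)/2}$ and $\lambda_f(1)=1$. By Deligne's theorem, $\lambda_f(p)=\alpha_p+\beta_p$ with $\alpha_p\beta_p=1$ and $|\alpha_p|=|\beta_p|=1$. Let $\chi_q=(\frac q\cdot)$ be the Kronecker symbol. For $\Re s>1$, put
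\begin{align*}
L(s,f\otimes\chi_q)&:=\prod_p\left(1-\lambda_f(p)\chi_q(p)p^{-s}+\chi_q(p)^2p^{-2s}\right)^{-1},\\
L(s,\sym^2f)&:=\prod_p(1-\alpha_p^2p^{-s})^{-1}(1-p^{-s})^{-1}(1-\beta_p^2p^{-s})^{-1}.
\end{align*}
The first function is entire when $q$ is a fundamental discriminant (we allow $q=1$). If $d$ is positive, odd and square-free, and
\[
\Lambda_d(z):=d^zg(z)L(\tfrac12+z,f\otimes\chi_{8d}),\qquad
g(z):=\left(\frac4\pi\right)^z\frac{\Gamma(\frac\kappa2+z)}{\Gamma(\frac\kappa2)},
\]
then $\Lambda_d$ is entire and
\begin{equation}\label{eq:FE}
\Lambda_d(-z)=i^\kappa\Lambda_d(z).
\end{equation}
For an odd prime $p$ and $\xi\in\{0,\pm1\}$, let
\begin{align*}
P_p(\xi,z)&:=1-\xi\lambda_f(p)p^{-1/2-z}+\xi^2p^{-1-2z},\\
Z_p(z)&:=\frac1{p+1}+\frac{p}{2(p+1)}\left(\frac1{P_p(1,z)}+\frac1{P_p(-1,z)}\right).
\end{align*}
As in \cite{Shen}, define $Z^*$ for $\Re z>0$ by
\begin{equation}\label{eq:Zstar}
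L(1+2z,\sym^2f)Z^*(z)=\prod_{p>2}Z_p(z).
\end{equation}
It extends holomorphically to $\Re z>-\frac14$, as we check in Section \ref{sec:R}.

Let $\Phi$ be a smooth function with compact support in $(0,\infty)$, and let $\tilde\Phi(w):=\int_0^\infty\Phi(x)x^{w-1}\,dx$. A star restricts a sum to positive square-free integers. In the next two theorems $X\ge1$ and $\varepsilon>0$, and the implied constants depend on $f$, $\Phi$ and $\varepsilon$.

\begin{thm}[{Shen \cite[Theorem 1.1]{Shen}}]\label{thm:value}
If $\kappa\equiv0\pmod4$, then
\[
\sumstar_{(d,2)=1}L(\tfrac12,f\otimes\chi_{8d})\Phi(\tfrac dX)
=\frac{8\tilde\Phi(1)}{\pi^2}L(1,\sym^2f)Z^*(0)X+O(X^{\frac12+\varepsilon}).
\]
\end{thm}

\begin{thm}[{Shen \cite[Theorem 1.2]{Shen}}]\label{thm:derivative}
If $\kappa\equiv2\pmod4$, then
\begin{multline*}
\sumstar_{(d,2)=1}L'(\tfrac12,f\otimes\chi_{8d})\Phi(\tfrac dX)
=\frac{8\tilde\Phi(1)}{\pi^2}L(1,\sym^2f)Z^*(0)X\\
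\times\left[\log\frac{4X}{\pi}+2\frac{L'(1,\sym^2f)}{L(1,\sym^2f)}+\frac{{Z^*}'(0)}{Z^*(0)}
+\frac{\Gamma'(\frac\kappa2)}{\Gamma(\frac\kappa2)}+\frac{\tilde\Phi'(1)}{\tilde\Phi(1)}\right]+O(X^{\frac12+\varepsilon}).
\end{multline*}
If a denominator vanishes, the main term is read with the bracket multiplied out.
\end{thm}

Recursion is still used for this problem, for instance in the recent work of Hamdar--Leung \cite{HL}. A second approach to quadratic moments goes through multiple Dirichlet series \cite{GH,DGH}. There one alters Euler factors so that both variables have functional equations, and afterwards sieves back to square-free $d$. The sieve of Diaconu--Whitehead \cite{DW} for the third moment of Dirichlet $L$-functions again involves a recursion. For the first moment of Dirichlet $L$-functions, Gao--Zhao \cite{GZ} observed that double Dirichlet series give the exponent $\frac12$ without one.

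We also work with a generating series. Let $j\in\{0,1\}$ satisfy $\kappa\equiv2j\pmod4$, and set
\[
D(w):=\sumstar_{(d,2)=1}\frac{L^{(j)}(\frac12,f\otimes\chi_{8d})}{d^w}.
\]
The convexity bound shows that this converges absolutely for $\Re w>\frac32$.

\begin{thm}\label{thm:D}
The function $D(w)$ continues holomorphically to $\Re w>\frac12$, $w\ne1$. For each $\varepsilon>0$ it has polynomial growth in the region $\Re w\ge\frac12+\varepsilon$, $|\Im w|\ge1$. As $z\to0$,
\begin{equation}\label{eq:polar}
D(1+z)=\frac{8}{\pi^2}\,\frac{g(z)L(1+2z,\sym^2f)Z^*(z)}{z^{j+1}}+O(1).
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:value} and \ref{thm:derivative}]
By Mellin inversion, the sum to be evaluated equals $\frac1{2\pi i}\int_{(4)}D(w)\tilde\Phi(w)X^w\,dw$, where $(c)$ is the upward vertical line with real part $c$. We may assume $\varepsilon<\frac12$. Since $\tilde\Phi$ is entire and decays rapidly in vertical strips, we can shift to $\Re w=\frac12+\varepsilon$. This gives
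\[
\frac8{\pi^2}\,\frac{d^j}{dz^j}\Big[g(z)L(1+2z,\sym^2f)Z^*(z)\tilde\Phi(1+z)X^{1+z}\Big]_{z=0}+O(X^{\frac12+\varepsilon}),
\]
which is Theorem \ref{thm:value} for $j=0$ and Theorem \ref{thm:derivative} for $j=1$.
\end{proof}

The proof of Theorem \ref{thm:D} starts from the identity
\[
\sum_{(r,2)=1}\frac{L(\frac12+z,f\otimes\chi_{8dr^2})}{r^{2w-2z}}
=L(\tfrac12+z,f\otimes\chi_{8d})\prod_{p>2}\big(1+K_p(z)\big),
\]
where $K_p(z)=P_p(\chi_{8d}(p),z)/(p^{2w-2z}-1)$. If this product could serve as the test function in the approximate functional equation, the sum over odd square-free $d$ would become a sum over all odd integers $dr^2$. But a test function should be even and equal to $1$ at $z=0$. We therefore use
\[
\prod_{p>2}\big(1+K_p(z)+K_p(-z)-2K_p(0)\big).
\]
The added terms are $O(p^{-2\Re w})$ throughout $\Re z\ge0$, so they are summable over $p$ when $\Re w>\frac12$. The sum over $d$ now produces primitive Dirichlet $L$-functions. The pole of $\zeta$ gives the main term, and the classical functional equation leads to a bound for the rest.

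Compared with \cite{Shen}, there is no M\"obius inversion, no truncation parameter, no induction on the exponent, no Gauss sum of an imprimitive character, and no recombination of partial main terms. The twisted and shifted moment that carries Shen's induction is not needed, and we do not treat it. All the results that we quote are inputs to his proof too.

Several of our steps have precedents. Altering Euler factors to preserve a functional equation is the principle behind \cite{GH,DGH}. Zeta factors independent of $d$ are put into the test function in \cite[Remark 2.2]{Shen}, following Young, in order to cancel poles. Our treatment of the dual sum in Section \ref{sec:I} is a lighter form of the one in \cite{So,SY,Shen}. The new ingredient, as far as we know, is the $d$-dependent test function above.

\section{Preliminary lemmas}

Fix $0<\delta\le\frac18$. From now on implied constants may depend on $f$ and $\delta$. The first lemma is the usual approximate functional equation in integral form (compare \cite[Theorem 5.3]{IK}).

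\begin{lem}\label{lem:AFE}
Let $d$ be positive, odd and square-free. Let $G$ be even, holomorphic and bounded in $|\Re z|<3$, with $G(0)=1$. Then
\[
L^{(j)}(\tfrac12,f\otimes\chi_{8d})=\frac1{\pi i}\int_{(2)}\Lambda_d(z)G(z)\frac{dz}{z^{j+1}}.
\]
\end{lem}

\begin{proof}
The integrand decays exponentially as $|\Im z|\to\infty$, and it is odd by \eqref{eq:FE}. So the integral over $(-2)$ is minus the integral over $(2)$, and the right-hand side is the residue at $0$. This residue is $L^{(j)}(\frac12,f\otimes\chi_{8d})$, since $g(0)=G(0)=1$ and the central value vanishes when $j=1$.
\end{proof}

\begin{lem}\label{lem:Dirichlet}
Let $n$ be positive, odd and square-free, and let $\psi_n=(\frac\cdot n)$. Then $L(u,\psi_n)$ is entire if $n>1$, and equals $\zeta(u)$ if $n=1$. On $\Re u=-\delta$ we have
\begin{equation}\label{eq:DirFE}
L(u,\psi_n)=n^{\frac12-u}\sum_{k\ne0}\gamma_k(u)\frac{\psi_n(k)}{|k|^{1-u}},
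\end{equation}
where
\[
\gamma_k(u):=(2\pi)^{u-1}\Gamma(1-u)\left(\sin\frac{\pi u}2+\operatorname{sgn}(k)\cos\frac{\pi u}2\right)\ll(1+|u|)^{\frac12+\delta}.
\]
Moreover $L(u,\psi_n)\ll(n(1+|u|))^{\frac12+\delta}$ for $-\delta\le\Re u\le2$, provided that $|u-1|\ge1$ if $n=1$.
\end{lem}

\begin{proof}
The character $\psi_n$ is real and primitive, so its root number is $1$ \cite[Theorem 9.17]{MV}. After pairing $k$ with $-k$, \eqref{eq:DirFE} is the classical functional equation \cite[Corollary 10.9]{MV}. The bounds follow from Stirling's formula and the Phragm\'en--Lindel\"of principle.
\end{proof}

We quote two more results. The first is a standard consequence of Heath-Brown's quadratic large sieve \cite{HB}.

\begin{lem}[{\cite[Corollary 2.5]{SY}}]\label{lem:HB}
For $\Re w\ge\frac12$, $Q\ge1$ and $\varepsilon>0$,
\[
\sumflat_{|q|\le Q}|L(w,f\otimes\chi_q)|^2\ll_\varepsilon\big(Q(1+|\Im w|)\big)^{1+\varepsilon},
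\]
where $\flat$ restricts the sum to fundamental discriminants.
\end{lem}

\begin{lem}[Shimura \cite{Shim}]\label{lem:sym}
The function $L(s,\sym^2f)$ is entire and has polynomial growth in vertical strips.
\end{lem}

\section{Setup of the problem}

For an odd prime $p$ and $\xi\in\{0,\pm1\}$, define
\begin{align*}
K_p(\xi,z)&:=\frac{P_p(\xi,z)}{p^{2w-2z}-1},\\
G_p(\xi,z)&:=1+K_p(\xi,z)+K_p(\xi,-z)-2K_p(\xi,0).
\end{align*}
Here $w$ is a parameter, the same in each term. Thus $G_p$ is even in $z$ and $G_p(\xi,0)=1$. Throughout we write
\[
u=w-z.
\]
Suppressing $w$ and $z$ from the notation, put $E_p(\xi):=K_p(\xi,-z)-2K_p(\xi,0)$ and
\begin{equation}\label{eq:F}
F_p(\xi):=\frac{G_p(\xi,z)}{P_p(\xi,z)}=\frac1{p^{2u}-1}+\frac{1+E_p(\xi)}{P_p(\xi,z)}.
\end{equation}
Note that the first term on the right does not depend on $\xi$.

Let $\Re w=4$. For $|\Re z|\le3$ we have $K_p(\xi,z)\ll(1+p^{-1-2\Re z})p^{2\Re z-8}\ll p^{-2}$. Hence $G(z)=\prod_{p>2}G_p(\chi_{8d}(p),z)$ is admissible in Lemma \ref{lem:AFE}, and is bounded uniformly in $d$. Multiply the resulting formula by $d^{-w}$, sum over $d$, and take $u$ as the variable of integration. We obtain
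\begin{equation}\label{eq:DT}
D(w)=\frac1{\pi i}\int_{(2)}T(w,u)\frac{g(w-u)}{(w-u)^{j+1}}\,du,
\end{equation}
where
\[
T(w,u):=\sumstar_{(d,2)=1}\frac1{d^u}\prod_{p>2}F_p(\chi_{8d}(p)).
\]

We shall express $T$ through the coefficients
\begin{gather*}
a_p:=\frac{F_p(1)-F_p(-1)}2,\qquad b_p:=F_p(0)-\frac{F_p(1)+F_p(-1)}2,\\
c_p:=(1-p^{-2u})F_p(0)-b_p
\end{gather*}
for $p>2$, together with $a_2:=0$, $b_2:=-1$, $c_2:=1$. For square-free $n$, put
\[
a(n):=\prod_{p\mid n}a_p,\qquad b(n):=\prod_{p\mid n}b_p,\qquad C(n):=\prod_{p\nmid n}c_p.
\]

\begin{lem}\label{lem:size}
In the region $\Re w\ge\frac12+2\delta$, $\Re z\ge\frac12$, $\Re u\ge-\delta$, the functions $a_p,b_p,c_p$ are holomorphic and
\[
a_p=\frac{\lambda_f(p)}{p^{1/2+z}}+O(p^{-\frac32-4\delta}),\qquad b_p\ll p^{-\frac32-4\delta},\qquad c_p=1+O(p^{-1-2\delta}).
\]
In particular $b(m)m^{-u}\ll m^{-3/2}$ and $C(n)\ll1$ there.
\end{lem}

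\begin{proof}
Let $p>2$. If $\Re s\ge0$, then $P_p(\xi,-s)=1+O(p^{-1/2+2\Re s})$, so
\[
K_p(\xi,-s)=\frac1{p^{2w+2s}-1}+O(p^{-\frac12-2\Re w}).
\]
Taking $s=z$ and $s=0$ gives $E_p(0)\ll p^{-1-4\delta}$ and $E_p(\xi)=E_p(0)+O(p^{-3/2-4\delta})$. Also $P_p(\xi,z)\ne0$, and $P_p(\xi,z)^{-1}=1+\xi\lambda_f(p)p^{-1/2-z}+O(p^{-2})$. Therefore \eqref{eq:F} yields
\begin{align*}
F_p(\xi)-F_p(0)&=\frac{1+E_p(\xi)}{P_p(\xi,z)}-1-E_p(0)=\frac{\xi\lambda_f(p)}{p^{1/2+z}}+O(p^{-\frac32-4\delta}),\\
(1-p^{-2u})F_p(0)&=1+(1-p^{-2u})E_p(0)=1+O(p^{-1-2\delta}).
\end{align*}
The middle expressions are holomorphic in the region, and the lemma follows.
\end{proof}

The next lemma removes the square-free condition on $d$.

\begin{lem}\label{lem:complete}
For $\Re w=4$ and $\Re u=2$,
\begin{equation}\label{eq:T}
T(w,u)=\sum_{\substack{m,n\ge1,\ (n,2)=1\\ mn\text{ \rm square-free}}}a(n)b(m)C(mn)\frac{\chi_{8m}(n)}{m^u}L(u,\psi_n).
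\end{equation}
\end{lem}

\begin{proof}
For any integer $N\ge1$, let $h_p(N):=c_p+a_p\chi_{8N}(p)+b_p\mathbf 1_{p\mid N}$. Then $h_2$ is the indicator function of the odd integers. For $p>2$, the definitions give
\[
h_p(N)=F_p(\chi_{8N}(p))-p^{-2u}F_p(0).
\]
Write an odd $N$ as $dr^2$ with $d$ square-free. For $p>2$, the value $h_p(dr^2)$ is $h_p(d)$ if $p\nmid r$, and $(1-p^{-2u})F_p(0)$ if $p\mid r$. Hence
\[
\sum_{(r,2)=1}\frac1{r^{2u}}\prod_{p>2}h_p(dr^2)=\prod_{p>2}\big(h_p(d)+p^{-2u}F_p(0)\big)=\prod_{p>2}F_p(\chi_{8d}(p)),
\]
and so
\[
T(w,u)=\sum_{N=1}^\infty\frac1{N^u}\prod_p\big(c_p+a_p\chi_{8N}(p)+b_p\mathbf 1_{p\mid N}\big).
\]
The product expands as $\sum_{m,n}a(n)b(m)C(mn)\chi_{8N}(n)\mathbf 1_{m\mid N}$, with $m,n$ as in \eqref{eq:T}. Summing over the multiples $N$ of $m$ proves \eqref{eq:T}. All these sums and products converge absolutely by Lemma \ref{lem:size}.
\end{proof}

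Keep $\Re w=4$, and let $-\delta\le\Re u\le2$. Then $\Re z\ge2$, so Lemma \ref{lem:size} gives
\begin{equation}\label{eq:an}
a(n)\ll n^{-\frac32-3\delta}.
\end{equation}
By Lemma \ref{lem:Dirichlet}, the series \eqref{eq:T} therefore continues $T(w,u)$ meromorphically to this strip, with $T(w,u)\ll1+|u|$ for $|u-1|\ge1$. The only possible pole is at $u=1$. It comes from the terms with $n=1$, whose sum is $\zeta(u)\prod_p(c_p+b_pp^{-u})$. Shifting the contour in \eqref{eq:DT}, we find that
\begin{equation}\label{eq:split}
D(w)=R(w)+I(w)\qquad(\Re w=4),
\end{equation}
where
\begin{align}
R(w)&:=\frac{2g(w-1)}{(w-1)^{j+1}}\prod_p\left(c_p+\frac{b_p}p\right)\bigg|_{u=1},\label{eq:R}\\
I(w)&:=\frac1{\pi i}\int_{(-\delta)}T(w,u)\frac{g(w-u)}{(w-u)^{j+1}}\,du.\label{eq:I}
\end{align}
It remains to continue $R$ and $I$ to the strip
\[
\mathcal S:=\{w:\tfrac12+2\delta<\Re w<5\}.
\]

\section{Evaluation of $R(w)$}\label{sec:R}

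\begin{lem}\label{lem:R}
We have
\begin{equation}\label{eq:RV}
R(1+z)=\frac8{\pi^2}\,\frac{g(z)L(1+2z,\sym^2f)V(z)}{z^{j+1}},
\end{equation}
where $V$ is holomorphic and bounded for $\Re z>-\frac12+2\delta$, and $V(z)=Z^*(z)+O(|z|^2)$ as $z\to0$.
\end{lem}

\begin{proof}
In this proof $u=1$ and $w=1+z$. We have $c_2+b_2/2=\frac12$, and for $p>2$,
\[
c_p+\frac{b_p}p=\left(1-\frac1{p^2}\right)M_p(z),\qquad
M_p(z):=\frac{F_p(0)}{p+1}+\frac p{2(p+1)}\big(F_p(1)+F_p(-1)\big).
\]
So the product in \eqref{eq:R} equals $\frac4{\pi^2}\prod_{p>2}M_p(z)$. Recall that $F_p=G_p/P_p$. Replacing $G_p$ by $1$ turns $M_p$ into $Z_p$.

Let $\Re z>-\frac12+2\delta$ and $t:=p^{-1/2-z}$, so that $|t|<p^{-2\delta}$. Since $P_p(\xi,z)=(1-\xi\alpha_pt)(1-\xi\beta_pt)$, both $P_p$ and $1/P_p$ are $1+O(|t|)$. Let $L_p(z)$ be the Euler factor of $L(1+2z,\sym^2f)$ at $p$. Then $1/L_p(z)\ll1$, and
\[
\frac12\left(\frac1{P_p(1,z)}+\frac1{P_p(-1,z)}\right)=\frac{1+t^2}{(1-\alpha_p^2t^2)(1-\beta_p^2t^2)}=(1-t^4)L_p(z).
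\]
This differs from $Z_p(z)$ by $O(|t|/p)$, so
\begin{equation}\label{eq:ZL}
Z_p(z)/L_p(z)=1-t^4+O(p^{-1-2\delta}).
\end{equation}
Next, $K_p(\xi,z)\ll p^{-2}$, $K_p(\xi,0)\ll p^{-1-4\delta}$, and
\[
K_p(\xi,-z)=\frac{t^4-\xi\lambda_f(p)t^3p^{-1}+\xi^2t^2p^{-2}}{1-t^4}.
\]
Thus $G_p(\xi,z)=(1-t^4)^{-1}+O(p^{-1-2\delta})$ for each $\xi$. With \eqref{eq:ZL}, this gives
\begin{equation}\label{eq:ML}
M_p(z)/L_p(z)=1+O(p^{-1-2\delta}).
\end{equation}

Now compare the products
\[
V(z):=\frac1{L_2(z)}\prod_{p>2}\frac{M_p(z)}{L_p(z)},\qquad
Z^*(z)=\frac1{L_2(z)}\prod_{p>2}\frac{Z_p(z)}{L_p(z)},
\]
the second of which comes from \eqref{eq:Zstar}. By \eqref{eq:ML}, the first converges uniformly and is bounded for $\Re z>-\frac12+2\delta$, and it satisfies \eqref{eq:RV}. By \eqref{eq:ZL}, the second converges locally uniformly for $\Re z>-\frac14$.

Finally, $G_p$ is holomorphic in $(w,z)$ near $(1,0)$, even in $z$, and equal to $1$ when $z=0$. Hence $M_p(z)=Z_p(z)+O_p(|z|^2)$. The partial products of $V$ and $Z^*$ therefore have the same value and the same derivative at $0$, and so do their limits.
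\end{proof}

\section{Upper bound for $I(w)$}\label{sec:I}

\begin{lem}\label{lem:I}
The function $I(w)$ extends holomorphically to $\mathcal S$, where it is $O((1+|w|)^2)$.
\end{lem}

\begin{proof}
Let $\Re u=-\delta$, and first let $\Re w=4$. Insert \eqref{eq:DirFE} into \eqref{eq:T}. The triple sum converges absolutely by \eqref{eq:an}, and summing over $n$ first gives
\begin{equation}\label{eq:dual}
T(w,u)=\sumstar_{m\ge1}\frac{b(m)}{m^u}\sum_{k\ne0}\frac{\gamma_k(u)}{|k|^{1-u}}\prod_{p\nmid m}\left(c_p+a_p\chi_{8mk}(p)p^{\frac12-u}\right).
\end{equation}
Write $8mk=qr^2$, with $q$ a fundamental discriminant and $r\ge1$. Dividing prime by prime, write the product in \eqref{eq:dual} as $L(w,f\otimes\chi_q)Y_{m,k}(w,u)$, where $Y_{m,k}$ is an Euler product.

Lemma \ref{lem:size} applies for every $w\in\mathcal S$, because $\Re z=\Re w+\delta>\frac12$. It gives
\[
c_p+a_p\chi_{8mk}(p)p^{\frac12-u}=1+\frac{\lambda_f(p)\chi_{8mk}(p)}{p^w}+O(p^{-1-2\delta}).
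\]
So each factor of $Y_{m,k}$ is holomorphic and $O(1)$ on $\mathcal S$. If $p\nmid2mk$, then $\chi_{8mk}(p)=\chi_q(p)$, and the factor is
\[
\left(1-\frac{\lambda_f(p)\chi_q(p)}{p^w}+\frac1{p^{2w}}\right)\left(1+\frac{\lambda_f(p)\chi_q(p)}{p^w}+O(p^{-1-2\delta})\right)=1+O(p^{-1-2\delta}).
\]
Thus $Y_{m,k}$ is holomorphic in $w\in\mathcal S$, and $Y_{m,k}\ll|mk|^{\delta/4}$ by the divisor bound. As $L(w,f\otimes\chi_q)$ is entire, every term of \eqref{eq:dual} continues to $\mathcal S$.

We have $b(m)m^{-u}|k|^{u-1}\ll|mk|^{-1-\delta}$, and each pair $(q,r)$ arises from $O((|q|r^2)^{\delta/4})$ pairs $(m,k)$. The sum of the absolute values of the continued terms is therefore
\[
\ll(1+|u|)\sum_{r\ge1}\frac1{r^{2+\delta}}\sumflat_q\frac{|L(w,f\otimes\chi_q)|}{|q|^{1+\delta/2}}.
\]
By Lemma \ref{lem:HB} and the Cauchy--Schwarz inequality, the range $Q\le|q|<2Q$ contributes $O(Q^{-\delta/4}(1+|w|))$ to the inner sum. So the series converges locally uniformly. It continues $T(w,u)$ holomorphically to $w\in\mathcal S$, with
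\[
T(w,u)\ll(1+|u|)(1+|w|).
\]
In \eqref{eq:I} we have $|w-u|>\frac12$, and $g(w-u)\ll e^{-|\Im(w-u)|}$ by Stirling's formula. Hence that integral converges locally uniformly on $\mathcal S$ and is $O((1+|w|)^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:D}}

By Lemmas \ref{lem:sym}, \ref{lem:R} and \ref{lem:I}, the function $R+I$ is holomorphic on $\mathcal S\setminus\{1\}$ and has polynomial growth as $|\Im w|\to\infty$. It agrees with $D$ on the line $\Re w=4$ by \eqref{eq:split}, so it continues $D$ to $\mathcal S$. For $\Re w\ge4$ the series $D(w)$ is bounded. Since $I$ is holomorphic at $1$ and $j\le1$, Lemma \ref{lem:R} gives \eqref{eq:polar}. As $\delta$ can be taken arbitrarily small, the theorem follows. \qed

\end{document}
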